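\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gss}{\mathfrak{g}_{\mathrm{ss}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ir}{\mathrm{ir}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the unfolding theorem for moduli spaces
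of meromorphic $G$-connections on $\mathbb{P}^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An irregular singular point of a linear differential equation can often be
viewed as a limit of colliding regular singular points. Hiroe established this
for moduli spaces: for a connected complex reductive group $G$, each nonempty
moduli space of irreducible connections on the trivial $G$-bundle over $\PP^1$
with unramified irregular singularities has a deformation whose fibers are open
dense subspaces of the moduli spaces of the unfolded connections.

We give a short proof of this theorem. Our deformation moreover has the whole
unfolded moduli spaces as its fibers, and its base is Zariski open. The proof
rests on one observation: a truncated gauge transformation that fixes an
unfolded canonical form fixes each of its summands.
\end{abstract}

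\tableofcontents

\section{Introduction}
When regular singular points of a linear differential equation run together,
an irregular singular point appears in the limit, as in the passage from the
Gauss equation to the Kummer equation. Unfolding is the reverse operation.
Hiroe \cite{Hir} showed that it can be performed on a whole moduli space of
irreducible $G$-connections on $\PP^1$ with unramified singularities, without
any genericity assumption on the local data. The aim of this paper is to prove
his theorem, in a somewhat stronger form, by a direct construction.

\subsection{Unfolding of canonical forms}
Let $G$ be a connected reductive algebraic group over $\CC$, with Lie algebra
$\fg$ and center $Z$. An (unramified) \emph{canonical form} is a $1$-form
\[
 H\,dz=\left(\frac{H_k}{z^{k+1}}+\cdots+\frac{H_1}{z^2}+\frac{H_0}{z}\right)dz
\]
in which $H_0,\ldots,H_k\in\fg$ commute and $H_1,\ldots,H_k$ are semisimple.
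The residue $H_0$, written $H_{\mathrm{res}}$ in \cite{Hir}, need not be
semisimple, and any $H_i$ may be zero. For $\bc=(c_0,\ldots,c_k)\in\CC^{k+1}$,
the \emph{unfolding} of $H$ is
\begin{equation}\label{eq:unf}
 H(\bc):=\sum_{i=0}^{k}\frac{H_i}{p_i},\qquad
 p_i:=(z-c_0)(z-c_1)\cdots(z-c_i).
\end{equation}
The polar part of $H(\bc)$ at each $c_j$ is again a canonical form, because its
coefficients are linear combinations of the $H_i$, and $H_0$ contributes only
to a residue.

The space $\CC^{k+1}$ is divided into \emph{strata} $C(\mathcal{I})$, indexed by
the partitions $\mathcal{I}$ of $\{0,\ldots,k\}$. A point $\bc$ lies in
$C(\mathcal{I})$ when $c_i=c_j$ holds exactly for those $i,j$ that belong to the
same part. On the open stratum, $H(\bc)$ has only simple poles.

\subsection{Statement of the main theorem}
Let $D=\sum_{a\in|D|}(k_a+1)\,a$ be an effective divisor on $\PP^1$. At each
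$a\in|D|$, fix a coordinate $z_a$ of $\PP^1$ centered at $a$ and a canonical
form $H^{(a)}dz_a$ with $k=k_a$. To $\bH=(H^{(a)})_{a\in|D|}$ is attached the
moduli space $\cM^{\ir}_{\bH}$ of irreducible connections on the trivial
$G$-bundle with these local forms; its definition is recalled in Section
\ref{sec:moduli}.

We call $\bc=(\bc^{(a)})\in\prod_{a}\CC^{k_a+1}$ \emph{separated} if the finite
sets $\{z_a=c^{(a)}_0,\ldots,c^{(a)}_{k_a}\}\subset\PP^1$, $a\in|D|$, are
pairwise disjoint. This is a Zariski open condition, and it holds at
$\mathbf{0}$. For such $\bc$, let $\bH(\bc)$ be the collection of the polar parts
of the forms $H^{(a)}(\bc^{(a)})\,dz_a$ at these points.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Assume $\cM^{\ir}_{\bH}\neq\emptyset$. There are a Zariski open neighborhood
$\widetilde{\BB}_{\bH}$ of $\mathbf{0}$ in $\prod_a\CC^{k_a+1}$, a complex
orbifold $\cM$, and a holomorphic map $\pi\colon\cM\to\widetilde{\BB}_{\bH}$
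with the following properties.
\begin{enumerate}
 \item The map $\pi$ is a surjective submersion, and
 $\pi^{-1}(\mathbf{0})\cong\cM^{\ir}_{\bH}$.
 \item The base $\widetilde{\BB}_{\bH}$ meets every stratum
 $\prod_aC(\mathcal{I}^{(a)})$.
 \item For every $\bc\in\widetilde{\BB}_{\bH}$, there is an isomorphism of
 complex orbifolds $\pi^{-1}(\bc)\cong\cM^{\ir}_{\bH(\bc)}$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{Hir}, where the fiber over $\bc$ is an open
dense subspace of $\cM^{\ir}_{\bH(\bc)}$. Our base is also as large as it can
be, in the sense of Proposition \ref{prop:sharp}.

The moduli spaces are reductions of products of truncated orbits, and the main
task is to fit these products into a smooth family. In
\cite[Sections 8--10]{Hir} this is done by cutting a truncated orbit into
triangular pieces (cf.\ \cite{HY}), deforming the pieces by Lie groupoids, and
reassembling them on each stratum with the help of spectral types and open
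Bruhat cells. We use none of these tools. Instead we record the summands of
\eqref{eq:unf} separately. A gauge transform of $H(\bc)$ is a sum
\[
 \frac{\xi_0}{p_0}+\cdots+\frac{\xi_k}{p_k},\qquad
 \xi_i=\Ad(g)H_i \bmod p_i .
\]
The tuples $(\xi_0,\ldots,\xi_k)$ that occur are characterized by a simple
condition: for each $i$, modulo $p_i$, the tail $(\xi_i,\ldots,\xi_k)$ lies in
the $G$-orbit of $(H_i,\ldots,H_k)$. These orbits do not depend on $\bc$, so
smoothness of the family follows at once from the lifting criterion
(Section \ref{sec:family}). It remains to see that the sum determines the
summands. This is a short induction on the order of the pole, which treats all
strata together (Section \ref{sec:stab}). The reduction by $G$ is then standard
(Section \ref{sec:deform}).

Let us explain what is taken from earlier work. The plan of first deforming the
truncated orbits and then reducing is Hiroe's \cite{Hir0,Hir}, as are the use of
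the rings $\CC[z]/(p_i)$ and, apart from the change explained in Remark
\ref{rem:roots}, the open set $\BB_H$ below. His work builds on Oshima's versal
unfoldings \cite{Osh}. The closest precedent for our auxiliary data $\xi_i$ is
due to Inaba \cite{Ina}. For $G=\mathrm{GL}_n$ and a leading term with distinct
eigenvalues, he writes the polar part along the divisor $z^m=\epsilon^m$ in
terms of one endomorphism over that divisor with constant eigenvalues. Our
smoothness argument is the usual one for Weil restrictions
\cite[Section 7.6]{BLR}, applied to a chain of divisors. The stabilizer of $H$
itself is known from \cite[Lemma 3.3]{Yam}, see also \cite{CFRW}, and the
stabilizers of the polar parts of $H(\bc)$ are studied stratum by stratum in
\cite[Section 5.4]{Hir}. Lemma \ref{lem:levi} is a form of the familiar
uniqueness argument for block diagonalization, cf.\ \cite{BV}. The last step is
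the regular value argument of symplectic reduction \cite{MW}, as used in
\cite{Boa,Hir}. For other approaches to confluence, see \cite{GMR}, and see
\cite{HYp} for wild character varieties. The only outside results on which our
proof depends are the textbook facts in Section \ref{sec:facts}.

\subsection{Additive Deligne--Simpson problem}
A solution of the additive Deligne--Simpson problem for $\bH$ is a connection
representing a point of $\cM^{\ir}_{\bH}$. Take $|D|\subset\CC$ and $z_a=z-a$.
Our construction also recovers \cite[Theorem 1.5]{Hir}.

\begin{cor}\label{cor:DS}
Every solution $A\,dz$ for $\bH$ extends to a holomorphic family $A(\bc)\,dz$,
defined for $\bc$ near $\mathbf{0}$, such that $A(\mathbf{0})=A$ and
$A(\bc)\,dz$ is a solution for $\bH(\bc)$.
\end{cor}

\section{Moduli spaces of meromorphic $G$-connections}
In this section we collect the general facts to be used and recall the moduli
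spaces. All algebras are commutative $\CC$-algebras with unit. We write $X(R)$
for the set of $R$-valued points of a scheme $X$, so that
$\fg(R)=\fg\otimes_{\CC}R$. The Lie algebra of a group is denoted by the
corresponding gothic letter, and $\gss:=[\fg,\fg]$ is identified with the Lie
algebra of $G/Z$.

\subsection{Smooth morphisms, centralizers, and quotients}\label{sec:facts}

\paragraph{(A) Lifting.}
A morphism $X\to Y$ of $\CC$-schemes of finite type is smooth if and only if
\[
 X(R)\longrightarrow X(R/J)\times_{Y(R/J)}Y(R)
\]
is surjective for every algebra $R$ and every ideal $J$ with $J^2=0$
\cite[Section 2.2, Proposition 6]{BLR}. For monic $p$, the ring $\CC[z]/(p)$ is a
product of rings $\CC[t]/(t^n)$. Lifting one order at a time, we see that a
smooth surjective morphism is surjective on $\CC[z]/(p)$-valued points. In the
same way, $L(\CC[z]/(p))\to L(\CC[z]/(q))$ is surjective when $L$ is an algebraic
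group and $q$ divides $p$.

An equivariant map between complex homogeneous spaces is surjective and has
constant rank. Hence it is smooth, and it is an isomorphism if it is injective.
In particular orbit maps are smooth. Thus, if $L\subset G$ is the stabilizer of
a vector, then $L(R)$ is its stabilizer in $G(R)$.

\paragraph{(B) Centralizers.}
In a connected linear algebraic group $M$, the centralizer of a torus is
connected \cite[Theorem 6.4.7]{Sp}. Therefore so is the centralizer $Z_M(s)$ of a
semisimple element $s\in\fm$: take as the torus the Zariski closure of
$\exp(\CC s)$.

\paragraph{(C) Irreducible tuples.}
An element of $\fg^n$ is \emph{irreducible} if no proper parabolic subalgebra
contains all its entries. The irreducible elements form a Zariski open set
$(\fg^n)^{\ir}$ on which $G/Z$ acts properly with finite stabilizers.

Indeed, for a one-parameter subgroup $\lambda$ of $G/Z$, the limit
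$\lim_{t\to0}\lambda(t)x$ exists exactly when all entries of $x$ lie in the sum
of the weight spaces of $\lambda$ of weight $\ge0$. For nontrivial $\lambda$,
these sums are precisely the proper parabolic subalgebras
\cite[Proposition 8.4.5]{Sp}. By the Hilbert--Mumford criterion, $x$ is therefore
irreducible if and only if it is stable, that is, has closed orbit and finite
stabilizer; this is \cite[Theorem 4.1]{Ric}. The stable points form a Zariski
open set on which the action is proper
\cite[Theorem 2.1 and Corollary 2.5]{MFK}.

\paragraph{(D) Quotients.}
Let a complex Lie group $K$ act on a complex manifold $N$ holomorphically,
properly, and with finite stabilizers. By the slice theorem
\cite[Section 2.3]{DK}, $K\backslash N$ is a complex orbifold. A chart at $x$ is a
small complex submanifold $S\ni x$, invariant under the stabilizer of $x$, whose
tangent spaces are complementary to those of the orbits.

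Let $f\colon N\to B$ be a $K$-invariant holomorphic submersion. Since $df$
vanishes along the orbits, $f|_S$ is a submersion, and its fibers are slices for
the fibers of $f$. So $f$ induces a submersion $K\backslash N\to B$ whose fiber
over $b$ is the orbifold $K\backslash f^{-1}(b)$.

\subsection{Truncated orbits and moduli spaces}\label{sec:moduli}
The \emph{truncated orbit} $\OO_H$ is the orbit of $H$ in
$\fg(\CC(\!(z)\!))/\fg(\CC[\![z]\!])$ under the adjoint action of
$G(\CC[\![z]\!])$. By (A), it is also the orbit under the complex Lie group
$G(\CC[z]/(z^{k+1}))$.

A meromorphic connection on the trivial $G$-bundle over $\PP^1$ is a
$\fg$-valued rational $1$-form. Such a form is determined by its polar parts,
and these can be prescribed freely provided that the residues add up to zero.
The connection is \emph{irreducible} if it does not take values in a proper
parabolic subalgebra. Since $\PP^1$ has no nonzero holomorphic $1$-form, this
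means that the tuple of all coefficients of its polar parts is irreducible.

\begin{df}[Moduli space, cf.\ \cite{Boa,Hir}]\normalfont
Let $\cN_{\bH}\subset\prod_{a\in|D|}\OO_{H^{(a)}}$ be the subspace where the
tuple of coefficients is irreducible and the sum of the residues is zero. We
put $\cM^{\ir}_{\bH}:=(G/Z)\backslash\cN_{\bH}$.
\end{df}

The orbifold structure on $\cM^{\ir}_{\bH}$ is the one given by (D). That (D)
applies to $\cN_{\bH}$ is known, and it is also the case $\bc=\mathbf{0}$ of
what we prove in Section \ref{sec:deform}.

\section{Stabilizers of unfolded canonical forms}\label{sec:stab}
In this section and the next, we work with a single canonical form $H$.

\subsection{Partial fractions and the open set $\BB_H$}
For $\bc\in\CC^{k+1}$, put
\[
 R_i:=\CC[z]/(p_i),\qquad V_{\bc}:=p_k^{-1}\fg[z]/\fg[z].
\]
The complex Lie group $G(R_k)$ acts on $V_{\bc}$ by the adjoint action. We
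denote the image of $g\in G(R_k)$ in $G(R_i)$ by $g_i$.

By partial fractions and the Chinese remainder theorem, $V_{\bc}$, $G(R_k)$, and
the action all split as products over the distinct roots of $p_k$. Hence the
orbit
\[
 \OO_{H(\bc)}:=\Ad(G(R_k))\,H(\bc)\subset V_{\bc}
\]
\emph{is the product of the truncated orbits of the polar parts of $H(\bc)$.}

Let $L_i$ be the common centralizer of $H_i,\ldots,H_k$ in $G$, so that
\[
 L_0\subset L_1\subset\cdots\subset L_k\subset L_{k+1}:=G.
\]
All the $H_j$ lie in $\fl_0$. By (B), the groups $L_k,\ldots,L_1$ are connected.
Define $h_i\in\fl_0[z]$ by
\begin{equation}\label{eq:horner}
 h_0:=H_0,\qquad h_i:=H_i+(z-c_i)h_{i-1}\quad(1\le i\le k).
\end{equation}
Then $h_i/p_i=\sum_{j\le i}H_j/p_j$, and in particular $H(\bc)=h_k/p_k$.

\begin{df}\label{df:B}\normalfont
Let $\BB_H$ be the set of $\bc\in\CC^{k+1}$ such that $\ad h_i(c_j)$ is
invertible on $\fl_{i+1}/\fl_i$ for all $1\le i\le k$ and $0\le j\le i$.
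\end{df}

This set is Zariski open. It contains $\mathbf{0}$: there $h_i(c_j)=H_i$, and
$\ad H_i$ acts semisimply on $\fl_{i+1}$ with kernel $\fl_i$.

\subsection{The stabilizer of $H(\bc)$}

\begin{lem}\label{lem:levi}
Let $L\subset M$ be closed algebraic subgroups of $G$ with $M$ connected. Let
$R=\CC[z]/(p)$ with $p$ monic, and let $h\in\fl(R)$. Suppose that $\ad h(b)$ is
invertible on $\fm/\fl$ for every root $b$ of $p$. Then every $g\in M(R)$ that
fixes $h$ lies in $L(R)$.
\end{lem}
\begin{proof}
By the Chinese remainder theorem we may assume $p=t^n$, where $t=z-b$. Let
$s\in\fl$ be the semisimple part of $h(b)$. Then $\ad s$ is also invertible on
$\fm/\fl$, so the Lie algebra of $Z_M(s)$ lies in $\fl$. By (B),
$Z_M(s)\subset L$. As $g(b)$ fixes $h(b)$, it fixes $s$, and so $g(b)\in L$.

Now suppose that $g$ lies in $L$ modulo $t^r$, where $1\le r<n$, and work modulo
$t^{r+1}$. By (A) we can write $g=(1+t^rY)\,\ell$ with
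$\ell\in L(\CC[t]/(t^{r+1}))$ and $Y\in\fm$. Since $\ell(b)=g(b)$ fixes $h(b)$,
\[
 h=\Ad(g)h=\Ad(\ell)h+t^r\,[Y,h(b)].
\]
Both $h$ and $\Ad(\ell)h$ have coefficients in $\fl$. Hence $[Y,h(b)]\in\fl$, and
the hypothesis gives $Y\in\fl$. Thus $g$ lies in $L$ modulo $t^{r+1}$, and the
lemma follows by induction.
\end{proof}

\begin{prop}\label{prop:stab}
Let $\bc\in\BB_H$. If $g\in G(R_k)$ fixes $H(\bc)\in V_{\bc}$, then $g_i$ fixes
$H_i\in\fg(R_i)$ for every $i=0,\ldots,k$.
\end{prop}
\begin{proof}
We prove by descending induction on $i$ that
\begin{equation}\label{eq:ind}
 g_i\in L_{i+1}(R_i)\quad\text{and}\quad g_i\text{ fixes }h_i\in\fg(R_i).
\end{equation}
For $i=k$ this is the assumption. Suppose it holds for some $i\ge1$. Lemma
\ref{lem:levi}, applied to $L_i\subset L_{i+1}$ and $h_i$, gives
$g_i\in L_i(R_i)$. So $g_i$ fixes $H_i$, and by \eqref{eq:horner} it fixes
$(z-c_i)h_{i-1}$ modulo $p_i=(z-c_i)p_{i-1}$. Cancelling $z-c_i$, we obtain
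\eqref{eq:ind} for $i-1$.

Along the way we have seen that $g_i$ fixes $H_i$ for $i\ge1$. For $i=0$ this is
\eqref{eq:ind}, because $h_0=H_0$.
\end{proof}

\section{Deformation of truncated orbits}\label{sec:family}
We now construct a smooth family over $\CC^{k+1}$ whose fiber over each
$\bc\in\BB_H$ is $\OO_{H(\bc)}$.

\subsection{The family $\cX_H$}
For $0\le i\le k$, consider the orbit
\[
 X_i:=\Ad(G)(H_i,\ldots,H_k)\subset\fg^{k-i+1},
\]
and let $X_{k+1}$ be a point. Thus $X_i\cong G/L_i$. Forgetting the first entry
gives an equivariant morphism $X_i\to X_{i+1}$, which is smooth by (A).

We allow $\bc\in S^{k+1}$ for any algebra $S$, and then write
$R_i=S[z]/(p_i)$. Each element of $\fg(R_i)$ is represented by a unique
polynomial of degree at most $i$.

\begin{df}\label{df:X}\normalfont
Let $\cX_H(S)$ be the set of all $(\bc,\xi_0,\ldots,\xi_k)$ with
$\bc\in S^{k+1}$ and $\xi_i\in\fg(R_i)$ such that
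\begin{equation}\label{eq:cond}
 (\xi_i,\ldots,\xi_k)\bmod p_i\ \in\ X_i(R_i)\qquad(i=0,\ldots,k).
\end{equation}
\end{df}

These are the $S$-valued points of a locally closed subscheme $\cX_H$ of the
affine space whose coordinates are $\bc$ and the coefficients of the $\xi_i$.
Indeed, $X_i$ is open in its closure $\overline{X}_i$. The tuple in
\eqref{eq:cond} lies in $\overline{X}_i(R_i)$ when the equations of
$\overline{X}_i$, evaluated on it, leave no remainder on division by the monic
polynomial $p_i$. This is a system of polynomial equations in the coordinates.
Every prime ideal of $R_i$ contains some $z-c_j$, so the tuple then lies in
$X_i(R_i)$ if and only if its values at $z=c_0,\ldots,c_i$ lie in $X_i(S)$. This
is an open condition.

For example, let $k=1$. Over $c_0\ne c_1$, a point of $\cX_H$ consists of
$(\xi_0,\xi_1(c_0))\in X_0$ and $\xi_1(c_1)\in X_1$. Over $c_0=c_1$, the second
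datum is replaced by the tangent vector $\xi_1'(c_0)$ to $X_1$ at $\xi_1(c_0)$.

\begin{prop}\label{prop:smooth}
The projection $\cX_H\to\CC^{k+1}$ is smooth. In particular, $\cX_H$ is a
complex manifold and the projection is a submersion.
\end{prop}
\begin{proof}
We check the criterion (A). Let $J\subset S$ satisfy $J^2=0$, let
$\bc\in S^{k+1}$, and let $(\bar\xi_0,\ldots,\bar\xi_k)$ define a point of
$\cX_H(S/J)$ over $\bc\bmod J$. We lift $\bar\xi_k,\ldots,\bar\xi_0$ in this
order.

Suppose that lifts $\xi_{i+1},\ldots,\xi_k$ have been chosen so that
\eqref{eq:cond} holds for the indices greater than $i$. Modulo $p_i$ they give a
point of $X_{i+1}(R_i)$. Its reduction modulo the square zero ideal $JR_i$ is the
image of the point $(\bar\xi_i,\ldots,\bar\xi_k)\bmod p_i$ of $X_i(R_i/JR_i)$.
Since $X_i\to X_{i+1}$ is smooth, some point of $X_i(R_i)$ lies over both. Its
first entry is a lift $\xi_i$ for which \eqref{eq:cond} holds at the index $i$.
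\end{proof}

\subsection{The fibers of $\cX_H$}
Let $\bc\in\CC^{k+1}$. The fiber $\cX_{H,\bc}$ contains the point
$o:=(H_0,\ldots,H_k)$, and $G(R_k)$ acts on it by $\xi_i\mapsto\Ad(g_i)\xi_i$.
The summation map
\[
 \sigma\colon\cX_{H,\bc}\longrightarrow V_{\bc},\qquad
 (\xi_0,\ldots,\xi_k)\longmapsto\sum_{i=0}^k\frac{\xi_i}{p_i}
\]
is $G(R_k)$-equivariant and sends $o$ to $H(\bc)$.

\begin{prop}\label{prop:fiber}
For every $\bc\in\CC^{k+1}$, the group $G(R_k)$ acts transitively on
$\cX_{H,\bc}$. For $\bc\in\BB_H$, the map $\sigma$ is an isomorphism of complex
manifolds $\cX_{H,\bc}\cong\OO_{H(\bc)}$.
\end{prop}
\begin{proof}
We move a given point to $o$ one entry at a time, starting from the last.
Suppose that $\xi_j=H_j$ for all $j>i$. The orbit map $G\to X_i$ is smooth and
surjective, so by (A) and \eqref{eq:cond} there is $g\in G(R_i)$ with
\[
 \Ad(g)(H_i,H_{i+1},\ldots,H_k)=(\xi_i,H_{i+1},\ldots,H_k).
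\]
Then $g\in L_{i+1}(R_i)$, and by (A) it lifts to $\tilde g\in L_{i+1}(R_k)$.
After applying $\tilde g^{-1}$, we have $\xi_j=H_j$ for all $j\ge i$. This proves
transitivity.

Consequently $\sigma$ is an equivariant map of homogeneous spaces
$\cX_{H,\bc}\to\OO_{H(\bc)}$. For $\bc\in\BB_H$, Proposition \ref{prop:stab} says
that every element fixing $\sigma(o)$ fixes $o$. So $\sigma$ is injective, and it
is an isomorphism by (A).
\end{proof}

\section{Deformation of moduli spaces of $G$-connections}\label{sec:deform}
We return to the collection $\bH$, and assume $\cM^{\ir}_{\bH}\ne\emptyset$.

\subsection{The residue map}
Let $\BB_{\bH}$ be the set of separated points of $\prod_a\BB_{H^{(a)}}$. It is a
Zariski open neighborhood of $\mathbf{0}$. Let
\[
 \rho\colon\cX\longrightarrow\BB_{\bH}
\]
be the restriction of $\prod_a\cX_{H^{(a)}}$ to $\BB_{\bH}$. This is a smooth
morphism by Proposition \ref{prop:smooth}. The group $G/Z$ acts diagonally on
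$\cX$ and preserves the fibers.

For $x=(x_a)\in\cX$, write
\[
 A_a:=\sigma(x_a)=\frac{P_a}{(z_a-c^{(a)}_0)\cdots(z_a-c^{(a)}_{k_a})},
 \qquad P_a\in\fg[z_a],\quad\deg P_a\le k_a.
\]
The coefficients of the $P_a$ define a $G$-equivariant morphism
$\kappa\colon\cX\to\fg^{\deg D}$. They span the same subspace of $\fg$ as the
coefficients of the polar parts of the $A_a$. Put
$\cX^{\ir}:=\kappa^{-1}\big((\fg^{\deg D})^{\ir}\big)$, which is Zariski open
by (C).

For a rational function $F$ of $z$, let $\Res F$ be the sum of its residues in
$\CC$. Equivalently, it is the coefficient of $z^{-1}$ in the expansion of $F$ at
infinity. Thus $\Res A_a$ is the coefficient of $z_a^{k_a}$ in $P_a$, and
\[
 \mu\colon\cX\longrightarrow\fg,\qquad\mu(x):=\sum_{a\in|D|}\Res A_a
\]
is a $G$-equivariant morphism.

\begin{lem}\label{lem:subm}
The map $\mu$ takes values in $\gss$, and
$(\rho,\mu)\colon\cX^{\ir}\to\BB_{\bH}\times\gss$ is a submersion.
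\end{lem}
\begin{proof}
The group $G$ acts trivially on $\fg/\gss$, and $A_a$ lies in the orbit of
$H^{(a)}(\bc^{(a)})$. Hence, modulo $\gss$,
\[
 \mu(x)\equiv\sum_a\Res H^{(a)}(\bc^{(a)})=\sum_aH^{(a)}_0 .
\]
This class does not depend on $x$. It is zero, because
$\cM^{\ir}_{\bH}\neq\emptyset$ implies that $\mu$ vanishes at some point over
$\mathbf{0}$.

Since $\rho$ is a submersion, it remains to show that at each $x\in\cX^{\ir}$
the differential $d\mu$ maps the tangent space of the fiber of $\rho$ onto
$\gss$. Let $W\in\gss$ be orthogonal to the image for the Killing form
$\langle\ ,\ \rangle$. For $Y\in\gss$ and $m\ge0$, the infinitesimal action of
$z_a^mY$ on the factor $x_a$ shows that $\Res[z_a^mY,A_a]$ lies in this image.
Therefore
\[
 0=\big\langle W,\Res[z_a^mY,A_a]\big\rangle
  =\big\langle Y,\Res\big(z_a^m[A_a,W]\big)\big\rangle .
\]
So all coefficients in the expansion of $[A_a,W]$ at infinity vanish, and
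$[A_a,W]=0$ for every $a$. Thus $W$ belongs to the Lie algebra of the stabilizer
of $\kappa(x)$ in $G/Z$. That stabilizer is finite by (C), whence $W=0$.
\end{proof}

\subsection{Proof of the main theorem}
Define
\[
 \cN:=\cX^{\ir}\cap\mu^{-1}(0),\qquad
 \cM:=(G/Z)\backslash\cN,\qquad
 \widetilde{\BB}_{\bH}:=\rho(\cN),
\]
and let $\pi\colon\cM\to\widetilde{\BB}_{\bH}$ be the map induced by $\rho$.

\begin{thm}\label{thm:main}
Assume $\cM^{\ir}_{\bH}\ne\emptyset$.
\begin{enumerate}
 \item The space $\cM$ is a complex orbifold, and $\pi$ is a surjective
 submersion.
 \item We have $\pi^{-1}(\bc)\cong\cM^{\ir}_{\bH(\bc)}$ for every
 $\bc\in\widetilde{\BB}_{\bH}$.
 \item We have
 $\widetilde{\BB}_{\bH}=\{\bc\in\BB_{\bH}\mid\cM^{\ir}_{\bH(\bc)}\ne\emptyset\}$.
 This set is Zariski open, contains $\mathbf{0}$, and meets every stratum.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:subm}, $\cN$ is a smooth variety and
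$\rho\colon\cN\to\BB_{\bH}$ is a smooth morphism. Its image
$\widetilde{\BB}_{\bH}$ is therefore Zariski open.

For a compact set $Q\subset\cN$, the set $\{g\in G/Z\mid gQ\cap Q\ne\emptyset\}$
is closed and is contained in the corresponding set for $\kappa(Q)$, which is
compact by (C). So $G/Z$ acts properly on $\cN$. The stabilizer of $x$ lies in
that of $\kappa(x)$, and is finite. Now (D) gives assertion 1.

Let $\bc\in\BB_{\bH}$. By Proposition \ref{prop:fiber}, the maps $\sigma$ give a
$G$-equivariant isomorphism from $\rho^{-1}(\bc)$ onto the product of the
truncated orbits of the members of $\bH(\bc)$. Under this isomorphism $\mu$ is
the sum of the residues, and $\cX^{\ir}$ is the locus where the tuple of
coefficients is irreducible. Hence
\[
 \cN\cap\rho^{-1}(\bc)\cong\cN_{\bH(\bc)}.
\]
Together with (D), this gives assertion 2 and the description of
$\widetilde{\BB}_{\bH}$ in assertion 3. As $\bH(\mathbf{0})=\bH$, we have
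$\mathbf{0}\in\widetilde{\BB}_{\bH}$. Finally, each stratum is nonempty and
stable under multiplication by nonzero scalars, so it meets every neighborhood
of $\mathbf{0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DS}]
The given solution is a point of $\cN$ over $\mathbf{0}$. The submersion
$\rho|_{\cN}$ has a local holomorphic section through it. Along this section,
$\sum_aA_a\,dz$ depends holomorphically on $\bc$, is regular at infinity because
$\mu=0$, and represents a point of $\cM^{\ir}_{\bH(\bc)}$.
\end{proof}

\subsection{Maximality of the base space}
The proof is now complete. We add that no parameter was lost by imposing the
conditions of Definition \ref{df:B}.

\begin{prop}\label{prop:sharp}
A separated point $\bc$ belongs to $\widetilde{\BB}_{\bH}$ if and only if
$\cM^{\ir}_{\bH(\bc)}$ is nonempty and has the same dimension as
$\cM^{\ir}_{\bH}$.
\end{prop}
\begin{proof}
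Lemma \ref{lem:subm}, applied over $\mathbf{0}$, shows that $\cM^{\ir}_{\bH}$ has
pure dimension $\sum_a\dim\OO_{H^{(a)}}-2\dim\gss$. The same formula applies to
the collection $\bH(\bc)$ whenever its moduli space is nonempty. So it suffices
to show, for a single canonical form, that $\dim\OO_{H(\bc)}\le\dim\OO_H$, with
equality exactly for $\bc\in\BB_H$.

The smooth morphism $\cX_H\to\CC^{k+1}$ has the section $o$ and homogeneous
fibers. Hence every fiber has dimension $\dim\OO_H$. Proposition
\ref{prop:fiber} now gives the inequality, and the equality on $\BB_H$.

Suppose that $\ad h_i(c_j)$ is not invertible on $\fl_{i+1}/\fl_i$ for some
$i\ge1$ and $j\le i$. This operator preserves the decomposition
$\fl_{i+1}=\fl_i\oplus[H_i,\fl_{i+1}]$, so it kills some
$Y\in\fl_{i+1}\setminus\fl_i$. Put $\widetilde Y:=Yp_i/(z-c_j)\in\fg[z]$. Then
\[
 [\widetilde Y,H(\bc)]=\frac{[Y,h_i]}{z-c_j}\in\fg[z],\qquad
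 [\widetilde Y,H_i]\not\equiv0\pmod{p_i}.
\]
Thus the stabilizer of $H(\bc)$ has a strictly larger Lie algebra than that of
$o$, and $\dim\OO_{H(\bc)}<\dim\OO_H$.
\end{proof}

\begin{rem}\label{rem:roots}\normalfont
Choose a Cartan subalgebra containing $H_1,\ldots,H_k$ and the semisimple part of
$H_0$, and evaluate roots on $H_0$ through that part. The eigenvalues of
$\ad h_i(c_j)$ on $\fl_{i+1}/\fl_i$ are
\[
 \sum_{m=j}^{i}\alpha(H_m)\prod_{\nu=m+1}^{i}(c_j-c_\nu),
\]
where $\alpha$ runs over the roots of $\fl_{i+1}$ that are not roots of $\fl_i$.
These are the polynomials of \cite[Section 5.1]{Hir}, which are written there
for simple roots only. The other roots cannot be left out. For
$G=\mathrm{GL}_3$, $k=1$, $H_1=\diag(1,0,-1)$, $H_0=\diag(-1,1,1)$, and
$\bc=(1,0)$, the residues of $H(\bc)$ are $\diag(0,1,0)$ and $-H_1$. No simple
root vanishes on either, yet $\dim\OO_{H(\bc)}=10$ while $\dim\OO_H=12$. The
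difference concerns only parameters away from $\mathbf{0}$, so it does not affect
the statement of \cite[Theorem 1.1]{Hir}.
\end{rem}

\end{document}
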